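\documentclass[a4paper,10pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\kk{\mathfrak{k}}
\def\lll{\mathfrak{l}}
\def\nn{\mathfrak{n}}
\def\hh{\mathfrak{h}}
\def\aaa{\mathfrak{a}}
\def\ttt{\mathfrak{t}}
\def\cA{\mathcal{A}}
\def\cB{\mathcal{B}}
\def\cC{\mathcal{C}}
\def\cD{\mathcal{D}}
\def\cF{\mathcal{F}}
\def\cH{\mathcal{H}}
\def\cO{\mathcal{O}}
\def\cS{\mathcal{S}}
\def\cU{\mathcal{U}}
\def\cV{\mathcal{V}}
\def\cX{\mathcal{X}}
\def\hX{\widehat{\mathcal{X}}}
\def\rel{\mathrm{rel}}
\def\tr{\mathrm{tr}}
\def\gr{\mathrm{gr}\,}
\def\Hom{\mathrm{Hom}}
\def\Ext{\mathrm{Ext}}
\def\End{\mathrm{End}}
\def\udim{\underline{\dim}\,}
\def\pf{\noindent\textit{Proof.} }
\def\qed{\hfill $\blacksquare$\medskip}
\newcommand{\no}[1]{{:}#1{:}}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\numberwithin{equation}{section}
\numberwithin{lem}{section}
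\numberwithin{theo}{section}
\numberwithin{prop}{section}

\begin{document}
\title{Semi-infinite cohomology of orthosymplectic quivers of Dynkin type
and higher rank doublet algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
In 2013, Beem, Lemos, Liendo, Peelaers, Rastelli and van Rees \cite{BL} attached a vertex operator algebra to every four-dimensional $\mathcal N=2$ superconformal field theory. For a gauge theory with group $K$ and matter in a symplectic representation $R$, this algebra has a purely mathematical definition. It is the relative semi-infinite cohomology of the affine Lie algebra of $K$ with coefficients in the $\beta\gamma$-system of $R$. Each conformal weight can be computed by linear algebra, but it is usually difficult to identify the whole algebra.

In \cite{CDR}, Chen, Deb and Rastelli classified the gauge theories whose Higgs branch is a point; the list was completed by Jiang, and its last entry was confirmed in \cite{CD}. Apart from three sporadic examples, the interacting theories are quivers with alternating orthogonal and symplectic groups, whose shape is a Dynkin diagram $\Gamma$ of type $D_{2n}$, $E_7$ or $E_8$. The authors of \cite{CDR}, and independently Jiang \cite{J}, conjectured that the same diagram describes the answer. Namely, the vertex algebra of the quiver should be the higher rank doublet algebra of type $\Gamma$ at $p=2$. This is the joint kernel of screening operators in the lattice algebra of the rescaled weight lattice, and it extends the logarithmic W-algebra of Feigin and Tipunin \cite{FT}, \cite{S1}.

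The evidence for this conjecture is considerable. The central charges agree, and the supercharacters have been compared to high order \cite{CD}, \cite{J}. Chen and Deb \cite{CD} matched one structure constant for all $D_{2n}$ and, for $D_4$, the three- and four-point functions of the primary fields of weight four. They also identified the vertex algebras of two of the sporadic theories, starting from a computation of the cohomology in low weights. As far as we know, the conjecture has remained open for every one of the quivers.

In this paper we prove it for all of them (Theorem \ref{main}). The proof uses no characters and no computer calculation.

We first take cohomology at the orthogonal vertices. The result is realized by chiral differential operators on a product of cones over Lagrangian Grassmannians. The product of the symplectic groups has an open orbit on the product of these Grassmannians, and we describe it by means of the Auslander-Reiten quiver of $\Gamma$. Each circle in the generic stabilizer gives a screening operator, and so does each boundary divisor. Together they form the diagram $\Gamma$, and we obtain an embedding into the doublet algebra. Finally, the image is a direct summand of the doublet algebra, and it meets every nonzero graded submodule. So it is the whole algebra.

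Several of the tools are borrowed. The passage to iterated cohomology rests on the formality theorem of Beem and Garner \cite{BG}. The idea of producing free fields by restriction to an open set goes back to Wakimoto modules; for the vertex algebras of gauge theories see \cite{BMR}, \cite{AKM}. The role of stabilizers of unstable orbits was pointed out in \cite{CD}. The configurations of Lagrangian subspaces which we use are close to the symplectic multiple flag varieties of \cite{MWZ} and to the symmetric quivers of \cite{DW}.

Let us mention some questions which we do not treat. We do not prove $C_2$-cofiniteness or the closed character formulas proposed in \cite{CD}, \cite{J}, and we say nothing about the sporadic theories. It would also be interesting to describe the $R$-filtration of \cite{BG} in terms of the lattice, and to apply Section 3 to other gauge theories.

\section{The two vertex algebras}
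\paragraph{Preliminaries.} All vertex algebras are vertex superalgebras over $\C$. \textit{Currents} of level $\kappa$ for a Lie algebra $\kk$ in a vertex algebra $\cB$ are even elements $J_X$, linear in $X\in\kk$, such that $J_{X(0)}J_{X'}=J_{[X,X']}$, $J_{X(1)}J_{X'}=\kappa(X,X')$, and the higher products vanish. We call them \textit{anomaly free} if $\kk$ is semisimple and $-\kappa$ is the Killing form.

In this case one has the BRST complex $C(\kk,\cB)=\cB\otimes\Lambda(\kk)$. Here $\Lambda(\kk)$ is generated by odd fields $b_X$, $X\in\kk$, of weight $1$ and ghost number $-1$, and by the dual fields $c^a$, of weight $0$ and ghost number $1$. The differential $Q$ is the zero mode of $\sum_a c^a(J_a+\frac12J_a^{gh})$, and $[Q,b_{X(0)}]$ is the zero mode of the total current $J_X+J_X^{gh}$. The relative subcomplex $C_\rel(\kk,\cB)$ is the joint kernel of the operators $b_{X(0)}$ and $[Q,b_{X(0)}]$. We write $H_\rel(\kk,\cB)$ for the sum of all its cohomology groups.

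For a symplectic representation $R$ of $\kk$, let $\cS(R)$ be the $\beta\gamma$-system generated by $R$ in weight $\frac12$. Its quadratic currents have level $-\frac12\tr_R(XX')$. We will use the following results of Beem and Garner (see \cite{BG}, Sections 3 and 4, in particular Theorem 4.9).

\begin{theo}[\cite{BG}]\label{BG} Suppose that the currents in $\cS(R)$ are anomaly free, and put $C=C_\rel(\kk,\cS(R))$.

i) $H_\rel(\kk,\cS(R))$ is a simple vertex operator algebra with finite dimensional weight spaces.

ii) The automorphism of $C$ induced by $b\mapsto\partial c$, $\partial c\mapsto-b$ and by the identity of $\cS(R)$ carries $Q$ to a differential $Q'$ which anticommutes with $Q$. The natural maps $(C,Q)\leftarrow(\ker Q',Q)\rightarrow(H(C,Q'),0)$ are quasi-isomorphisms of differential graded vertex algebras.
\end{theo}

\paragraph{The quivers.} Let $\Gamma$ be a Dynkin diagram of type $D_{2n}$ ($n\ge2$), $E_7$ or $E_8$, with vertex set $I$. Let $\alpha_v$, $v\in I$, be the simple roots, with $(\alpha_v,\alpha_v)=2$. Let $P$ be the weight lattice, $\rho$ the Weyl vector, and $h$ the Coxeter number. In all these cases $h\equiv2\pmod 4$, and the longest element of the Weyl group is $-1$.

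Write $I=I_+\sqcup I_-$ so that every edge joins $I_+$ to $I_-$ and the trivalent vertex lies in $I_-$. The letters $i,a$ will denote vertices in $I_+$, the letters $j,k,l$ vertices in $I_-$, and $\sim$ will denote adjacency. Define $\xi\in P$ and numbers $N_v$ by
$$(\xi,\alpha_v)=\pm1\quad(v\in I_\pm),\qquad 4\xi=\sum_v N_v\alpha_v .$$
Let $V_v$ be a space of dimension $N_v$, orthogonal for $v\in I_+$ and symplectic for $v\in I_-$. The corresponding groups are
\begin{align*}
D_{2n}:&\quad SO_4-Sp_4-SO_8-Sp_8-\cdots-SO_{4n-4}-\underline{Sp_{4n-4}};\quad SO_{2n},\ SO_{2n},\\
E_7:&\quad SO_6-Sp_8-SO_{14}-\underline{Sp_{16}}-SO_{12}-Sp_4;\quad SO_{10},\\
E_8:&\quad Sp_4-SO_{12}-Sp_{16}-SO_{24}-\underline{Sp_{28}}-SO_{20}-Sp_8;\quad SO_{16},
\end{align*}
where the groups after the semicolon are joined to the underlined one. Set
$$K_+=\prod_i SO(V_i),\quad K_-=\prod_j Sp(V_j),\quad W_i=\bigoplus_{j\sim i}V_j,\quad R=\bigoplus_i V_i\otimes W_i,$$
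and let $\kk_\pm$ be the Lie algebras of $K_\pm$. The equations defining $N_v$ say exactly that the currents of $\kk_+\oplus\kk_-$ in $\cS(R)$ are anomaly free. In particular, $\dim W_i=2(N_i-2)$.

\paragraph{Definition.} The \textit{vertex algebra of the quiver} is $\cV=H_\rel(\kk_+\oplus\kk_-,\cS(R))$.

\paragraph{}Let $\hh=P\otimes\C$. The lattice $\sqrt2P$ is integral. Its vertex algebra $V_{\sqrt2P}$ is the sum of the Fock modules $\pi_\mu$, $\mu\in\sqrt2P$, with highest weight vectors $e^\mu$. We equip it with the conformal vector
$$\omega_\Gamma=\frac12\sum_m\no{x_mx_m}+\frac1{\sqrt2}\,\partial\rho,$$
where $(x_m)$ is an orthonormal basis of $\hh$. The \textit{screening operators} are
$$S_v=\mathrm{Res}_z\,e^{\gamma_v}(z),\qquad \gamma_v=-\alpha_v/\sqrt2,\qquad v\in I.$$

\paragraph{Definition.} The \textit{doublet algebra} of $\Gamma$ is $\cA=\bigcap_{v\in I}\ker S_v\subset V_{\sqrt2P}$.

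\paragraph{}It is denoted by $K_2(\mathfrak g)$ in \cite{CD} and by $\cA(\mathfrak g,2)$ in \cite{J}. It is graded by $P$, contains $\omega_\Gamma$, and has finite dimensional weight spaces with integer weights. Our main result is the following theorem.

\begin{theo}\label{main} For every $\Gamma$ of type $D_{2n}$, $E_7$ or $E_8$, the vertex operator algebras $\cV$ and $\cA$ are isomorphic.
\end{theo}

\paragraph{Remarks.} i) For $D_{4n}$ and $E_8$ the lattice $\sqrt2P$ is even. Hence, in these cases, the relative semi-infinite cohomology vanishes in all odd degrees.

ii) It follows that $\cA$ is simple, and that its supercharacter is the Schur index of the quiver. The simplicity theorem of \cite{S2} assumes $p\ge h-1$ and does not cover these algebras.

iii) For $E_8$, the algebra $\cA$ is the Feigin-Tipunin algebra. By \cite{S1}, the group $E_8$ therefore acts on $\cV$ by automorphisms. This action is not visible in the BRST complex.

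\section{BRST cohomology for actions with abelian stabilizers}
\paragraph{3.1. Chiral differential operators.}
Let $Z$ be a vector space with linear coordinates $x_a$. We denote by $\cD[Z]$ the $\beta\gamma$-system generated by $x_a$, of weight $0$, and $p_a$, of weight $1$, with $p_{a(0)}x_b=\delta_{ab}$. Allowing holomorphic functions of $x$ as coefficients, one gets a sheaf of graded vertex algebras $\cD_Z$ \cite{MSV}. For an open set $Y\subset Z$ we write $\cD_Y$ for its restriction. If $Y$ is Zariski open and affine, $\cD[Y]$ denotes the algebra of sections with regular coefficients.

An element $\zeta$ of weight one acts on functions by a vector field $\zeta_{(0)}$, called its \textit{symbol}. The elements with zero symbol are the one-forms $\eta=\sum g_a\partial x_a$. The product $\zeta_{(0)}\eta$ is the Lie derivative of $\eta$, and $\zeta_{(1)}\eta$ is the pairing of $\eta$ with the symbol. A linear action of a Lie algebra $\lll$ on $Z$ gives the \textit{standard currents} $\Theta^Z_A=\sum\no{A(x_a)p_a}$, $A\in\lll$, of level $-\tr_Z(AA')$.

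Let $\Lambda^r$ be the algebra generated by odd fields $b_1,\ldots,b_r$, of weight $1$ and ghost number $-1$, and $c_1,\ldots,c_r$, of weight $0$ and ghost number $1$, with $b_{k(0)}c_l=\delta_{kl}$.

\paragraph{3.2. The reduction.}
Let $Y$ be a connected open subset of a vector space. Suppose that $\cD_Y(Y)$ contains anomaly free currents $J_X$, $X\in\kk$, and currents $\Theta_A$, $A\in\lll$, which commute with them, all of weight one. Their symbols define an action of $\kk\oplus\lll$ on $Y$.

Suppose that $\lll$ also acts linearly on a space $B$ with coordinates $t_1,\ldots,t_n$. Let $B^\circ$ (resp. $B'$) be the set of points where the vector fields of $\lll$ span the tangent space (resp. a subspace of codimension at most one). Let $f:Y\to B$ be an $\lll$-equivariant holomorphic map, and put $Y^\circ=f^{-1}(B^\circ)$. Finally, let $u_1,\ldots,u_r:Y\to\kk$ be $\kk$-equivariant holomorphic maps which are eigenvectors of $\lll$, with characters $\lambda_1,\ldots,\lambda_r$. We make four assumptions.

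\smallskip
(a) $B^\circ$ is nonempty, $B\setminus B'$ has codimension at least two, and some $A_0\in\lll$ acts on $B$ by the Euler vector field.

(b) $f$ is a submersion onto $B'$, with connected fibres over $B^\circ$. At every point $y\in Y$, the vector fields of $\kk$ span $\ker df$, and the $u_k(y)$ form a basis of the stabilizer of $y$ in $\kk$.

(c) The currents $\Theta_A$ have level $-\tr_B(AA')+\sum_k\lambda_k(A)\lambda_k(A')$.

(d) No nonzero holomorphic one-form on $B^\circ$ is an eigenvector of $\lll$ with one of the characters $\lambda_k$.

\smallskip
Let $\cH$ be the cohomology sheaf of $\cC=C(\kk,\cD_Y)$. For $u=\sum u^aX_a$, put $b_u=\sum u^ab_{X_a}$.

\begin{prop}\label{red} The elements $b_{u_k}$ are cocycles. Over $Y^\circ$ there is an isomorphism of sheaves of vertex algebras
$$\varphi:\cH\to f^{-1}\cD_B\otimes\Lambda^r,$$
preserving weight and ghost number, such that
$$\varphi(f^*g)=g,\qquad\varphi(b_{u_k})=b_k,\qquad\varphi(\Theta_A)=\Theta_A^B+\sum_k\lambda_k(A)\no{b_kc_k}.$$
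If $x\in\cH(Y)$ is an eigenvector of $\Theta_{A_0(0)}$, then $\varphi(x)\in\cD[B]\otimes\Lambda^r$.
\end{prop}

\pf \textit{Step 1: local coordinates.} Consider the Lie algebroid $\cO_Y\otimes\kk$. By (b), the kernel of its anchor is freely generated by the $u_k$. By equivariance these sections are central. Near a point of $Y$, complete the functions $t_a=f^*t_a$ to a coordinate system by functions $z_1,\ldots,z_d$, and lift the fields $\partial/\partial z_a$ to sections $e_a$. Write $[e_a,e_b]=\sum_k\Omega^k_{ab}u_k$. The Jacobi identity says that the forms $\Omega^k$ are closed along the fibres of $f$. By the Poincar\'e lemma we may therefore choose the $e_a$ to commute.

Let $\theta_a,c_k$ be the frame of $\cO_Y\otimes\kk^*$ dual to $e_a,u_k$. The weight zero part of $\cC$ is the Chevalley-Eilenberg complex of the algebroid, that is, the algebra of functions on the supermanifold $\mathcal M=Y\times\Pi\kk$. In the coordinates $t,z,\theta,c$ its differential is $\sum_a\theta_a\partial/\partial z_a$.

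Filter $\cC$ by the total degree in the fields $p$, $b$ and their derivatives. This filtration $F_\bullet$ is finite in each weight and is preserved by $Q$. The algebra $\gr\cC$ consists of the functions on the arc space of $T^*\mathcal M$, and its differential is induced by the above vector field. Thus it commutes with $\partial$, takes $z_a$ to $\theta_a$, and takes the momentum of $\theta_a$ to the momentum of $z_a$, up to sign. It kills the other coordinates and momenta. By the Poincar\'e lemma and the exactness of the Koszul complex, $H(\gr\cC)$ is the algebra of differential polynomials in $t_a$, $c_k$ and their momenta, with coefficients holomorphic in $t$.

\textit{Step 2: the cocycles $b_k$.} Put $b_k=b_{u_k}$. Its class in $\gr\cC$ is the momentum of $c_k$, so $Qb_k\in F_0$. This element has weight one and ghost number zero, hence it is a one-form on $Y$. Being a cocycle, it is locally a pullback from $B$, by Step 1. By (b), its restriction to $Y^\circ$ is the pullback of a form on $B^\circ$. This form is an eigenvector of $\lll$ with character $\lambda_k$, so it vanishes by (d). Thus $Qb_k=0$.

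\textit{Step 3: splitting off the fermions.} Locally, the cocycles $b_k,c_k$ generate a copy of $\Lambda^r$ in $\cC$. Hence $\cC=\cC'\otimes\Lambda^r$ as a complex, where $\cC'$ is the commutant. The projector onto $\cC'$ is the product of the operators
$$1-b_{k(-m-1)}c_{k(m)},\qquad1-c_{k(-m-1)}b_{k(m)},\qquad m\ge0,$$
and these preserve the filtration. So $\gr\cC'$ is the part of $\gr\cC$ which does not involve $b_k,c_k$ or their derivatives. Its cohomology lies in ghost number zero. Therefore the spectral sequence degenerates, and $\cH=\cH'\otimes\Lambda^r$, where $\cH'$ has the following form. Its weight zero part is $f^{-1}\cO_B$. Locally it contains elements $\zeta_a$ of weight one with symbols $\partial/\partial t_a$, and the ordered monomials in $\partial^{m+1}t_a$, $\partial^m\zeta_a$ ($m\ge0$) form a basis over $f^{-1}\cO_B$.

In particular, every nonzero graded ideal in a stalk of $\cH'$ contains a nonzero function. Indeed, the nonnegative modes of the $t_a$ remove the $\zeta$'s, and then the positive modes of the $\zeta_a$ remove the derivatives of $t$. The same is true for $\cD_B$.

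The classes of the $c_k$ are determined by the condition $b_{l(0)}c_k=\delta_{kl}$. So they, and $\cH'$, are defined globally on $Y$. We have $\Theta_{A(0)}b_k=\lambda_k(A)b_k$, whence $\Theta_{A(0)}c_k=-\lambda_k(A)c_k$ in $\cH$. The higher products vanish for reasons of weight and ghost number. Thus the currents
$$\Theta'_A=\Theta_A-\sum_k\lambda_k(A)\no{b_kc_k}$$
lie in $\cH'$. By (c), they have the same level as the $\Theta_A^B$.

\textit{Step 4: the isomorphism.} Let $y\in Y^\circ$. Let $\mathcal E$ be the subalgebra of the direct product $\cH'_y\times\cD_{B,f(y)}$ generated by the pairs $(g,g)$, $g\in\cO_{B,f(y)}$, and $(\Theta'_A,\Theta_A^B)$. The nonnegative products of these generators are again generators. So $\mathcal E$ is spanned by normally ordered monomials in them and their derivatives, and its weight zero part consists of the pairs $(g,g)$.

Since the fields of $\lll$ span the tangent space at $f(y)$, both projections of $\mathcal E$ are surjective. The kernel of either projection is a graded ideal of the other factor which contains no nonzero function. Hence it is zero, and $\mathcal E$ is the graph of an isomorphism. These isomorphisms are given by the same rule on generators at all points of $Y^\circ$, and they define $\varphi$.

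\textit{Step 5: regularity.} Let $x\in\cH(Y)$. By (b), $\varphi(x)$ descends to a section of $\cD_B\otimes\Lambda^r$ over $B^\circ$. Let $y\in Y\setminus Y^\circ$. The fields of $\lll$ span a hyperplane at $f(y)$, and some $\partial/\partial t_a$ is transversal to it. Near $y$, the sheaf $\cH'$ is generated by the functions, the $\Theta'_A$ and $\zeta_a$. Over $Y^\circ$ we have $\varphi(\zeta_a)=p_a+\eta$ for a one-form $\eta$, and
$$\langle A,\eta\rangle=\Theta'_{A(1)}\zeta_a-\Theta^B_{A(1)}p_a,\qquad 2\langle\partial/\partial t_a,\eta\rangle=\zeta_{a(1)}\zeta_a .$$
The right hand sides are holomorphic near $f(y)$. Therefore so is $\eta$, and so is $\varphi(x)$.

Thus the coefficients of $\varphi(x)$ are holomorphic on $B'$, and by (a) and Hartogs' theorem they are entire. If $x$ is an eigenvector of $\Theta_{A_0(0)}$, they are homogeneous, hence polynomial.\qed

\section{The orthogonal vertices}
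\paragraph{4.1. Iterated cohomology.}
Set $\cU_i=H_\rel(\mathfrak{so}(V_i),\cS(V_i\otimes W_i))$ and $\cU=\bigotimes_i\cU_i$. We grade $\cU_i$ by minus the ghost number, so that $\cU$ is graded by $\Z^{I_+}$. The currents of $\mathfrak{sp}(W_i)$ define elements of $\cU_i$ of degree zero. The following lemma is a case of the theorem on iterated cohomology in \cite{BG}.

\begin{lem}\label{iter} The vertex operator algebras $\cV$ and $H_\rel(\kk_-,\cU)$ are isomorphic.
\end{lem}

\pf Apply Theorem \ref{BG} ii) to $\kk_+$. The conformal vector and the currents of $\kk_-$ lie in $\ker Q'$. They are fixed by the automorphism which identifies $H(C,Q')$ with $H(C,Q)=\cU$. Now apply $C_\rel(\kk_-,\cdot)$ to the two quasi-isomorphisms. Since the weight spaces are finite dimensional, we obtain quasi-isomorphisms again. It remains to note that $C_\rel(\kk_-,C)=C_\rel(\kk_+\oplus\kk_-,\cS(R))$.\qed

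From now on we identify $\cV$ with $H_\rel(\kk_-,\cU)$. In particular, $\cV$ is graded by $\Z^{I_+}$.

\paragraph{4.2. Bosonization.}
Let $\chi,\tau$ be orthogonal bosons with $(\chi,\chi)=1$, $(\tau,\tau)=-1$. We recall from \cite{FMS} that $\Lambda^1=V_{\Z\chi}$, with $b=e^\chi$ and $\no{bc}=\chi$, and that
\begin{equation}\label{FMS}
\cD[\C^\times]=\bigoplus_{m\in\Z}\pi_{m(\chi+\tau)},\qquad t=e^{\chi+\tau},\qquad\no{tp}=-\tau .
\end{equation}
The subalgebra $\cD[\C]$ is annihilated by $\mathrm{Res}_z\,e^\chi(z)$.

We will also use a construction of Kazama-Suzuki type (cf. \cite{FST}). Let $\cB=\bigoplus\cB_m$ be a vertex algebra graded by $\Z^s$. Consider the lattice algebra with generators $\sigma_1,\ldots,\sigma_s$, where $(\sigma_a,\sigma_b)=-\delta_{ab}$, and put
$$\widetilde\cB=\bigoplus_{m\in\Z^s}\cB_m\otimes\pi_{m_1\sigma_1+\cdots+m_s\sigma_s}.$$
This is a vertex algebra. It contains the currents $\Theta_a=-\sigma_a$, of level $-\delta_{ab}$, whose zero modes give the grading. The same definition applies to graded modules. A homomorphism $\widetilde\cB\to\widetilde{\cB'}$ which fixes the $\Theta_a$ preserves their highest weight vectors, so it comes from a unique graded homomorphism $\cB\to\cB'$. By (\ref{FMS}), $\widetilde{\Lambda^1}=\cD[\C^\times]$. Clearly,
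$$\widetilde\cV=H_\rel(\kk_-,\widetilde\cU).$$

\paragraph{4.3. The cone over the Lagrangian Grassmannian.}
Fix $i$, and put $W=W_i$, $m=N_i-2$. Let $\hX_i\subset\bigwedge^mW$ be the set of nonzero decomposable vectors which represent Lagrangian subspaces. It is the quotient of $Sp(W)$ by a connected subgroup, so it is simply connected. By the Borel-Weil theorem, the algebra $\C[\hX_i]$ is generated by the Pl\"ucker coordinates, which span an irreducible $\mathfrak{sp}(W)$-module.

Choose a Lagrangian splitting $W=L\oplus L'$ and a nonzero vector $e_L\in\bigwedge^mL$. Let $\nn\subset\mathfrak{sp}(W)$ be the abelian subalgebra which kills $L'$. The map $(y,w)\mapsto w\exp(y)e_L$ identifies $\nn\times\C^\times$ with an open subset $Y_i\subset\hX_i$.

\begin{prop}\label{orth} There is an embedding $\widetilde\cU_i\subset\cD[Y_i]$ with the following properties.

i) It preserves weights on the part of degree zero, and takes $\Theta_i$ to $\no{wp_w}$.

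ii) The symbols of the currents of $\mathfrak{sp}(W)$ are the vector fields of the natural action on $Y_i$. The currents of $\mathfrak{sl}(L)$ are the standard currents of $\nn$.

iii) Its image contains $\C[\hX_i]$.
\end{prop}

\pf The splitting identifies $\cS(V_i\otimes W)$ with $\cD[Z]$, where $Z$ is the space of $m$-tuples $x=(x_1,\ldots,x_m)$ of vectors in $V_i=\C^{m+2}$. We do this in such a way that the currents of $\nn$ are the entries of the Gram matrix $f(x)$. The currents of $\lll=\mathfrak{gl}(L)\cong\mathfrak{gl}_m$ are then the standard ones. Let $B=\nn^*$ be the space of symmetric matrices. The set $B^\circ$ consists of the nondegenerate matrices, and $B'$ of those of corank at most one. Put
$$Y=\{x:\ x_1\wedge\cdots\wedge x_m\ne0,\ f(x)\in B'\},\qquad u(x)=*(x_1\wedge\cdots\wedge x_m)\in\mathfrak{so}(V_i).$$
The character of $u$ is $\lambda(A)=\tr A$.

Let us check the assumptions of Section 3.2. Condition (a) is clear. The map $f$ is a submersion on $Y$, with image $B'$. The stabilizer of $x$ is the exterior square of $\langle x_1,\ldots,x_m\rangle^\perp$, which is spanned by $u(x)$. So the orbits and the fibres both have dimension $m(m+3)/2$. The fibres over $B^\circ$ are isomorphic to $SO_{m+2}/SO_2$. This proves (b). The level of $\lll$ is $-(m+2)\tr(AA')$, while
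$$\tr_B(AA')=(m+2)\tr(AA')+\tr A\,\tr A',$$
which proves (c). Finally, the value at the unit matrix of a form as in (d) would be a symmetric tensor on which $O_m$ acts by the determinant. Such a tensor is zero.

Proposition \ref{red} now gives a homomorphism $\cU_i\to\cD[B]\otimes\Lambda^1$. It is injective, since $\cU_i$ is simple. It takes the relative cocycle $b_u$ to $b$. Exchange coordinates and momenta, so that $\cD[B]=\cD[\nn]$, and apply the construction of Section 4.2. We obtain an embedding
$$\widetilde\cU_i\subset\cD[\nn]\otimes\cD[\C^\times]=\cD[Y_i],$$
whose image contains $w=b\otimes e^{\sigma}$.

The conformal weight in $\cU_i$ is the weight of $\cD[Z]\otimes\Lambda(\mathfrak{so}(V_i))$ plus one half of the charge under $1\in\mathfrak{gl}_m$. The homomorphism preserves both gradings. So the conformal weights of the coordinates of $B$, of their momenta, and of $\no{bc}$ are $1$, $0$ and $1$. This proves i).

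By construction, $\nn$ acts on $Y_i$ by translations, $\mathfrak{gl}(L)$ acts linearly on $\nn$, and the currents of $\mathfrak{sl}(L)$ are standard. If the roots of $\nn$ are $\epsilon_p+\epsilon_q$, then $w$ has weight $\epsilon_1+\cdots+\epsilon_m$, like $u$. This is also the weight of the Pl\"ucker coordinate $w$. So our action agrees with the natural one on $\nn\oplus\mathfrak{gl}(L)$. Let $X$ belong to the opposite nilradical. The difference of its two vector fields commutes with $\nn$ and with $w\partial_w$. Hence it is a constant combination of translations and $w\partial_w$. These have charges $2$ and $0$ under $1\in\mathfrak{gl}_m$, whereas $X$ has charge $-2$. So the difference vanishes, and ii) follows.

The image contains $w$ and is stable under $\mathfrak{sp}(W)$. So it contains all Pl\"ucker coordinates, which gives iii).\qed

\paragraph{Remark.} For $m=1$, the embedding $\cU_i\subset\cD[B]\otimes\Lambda^1$ corresponds to the realization of the small $\mathcal N=4$ algebra found by Adamovi\'c \cite{Ad}.

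\section{Configurations of Lagrangian subspaces}
\paragraph{}Let $\cX$ be the product of the Lagrangian Grassmannians of the spaces $W_i$. The variety $\hX=\prod_i\hX_i$ is a principal bundle over $\cX$ with group $T=(\C^\times)^{I_+}$. We write $\nu\cdot\nu'$ for the standard inner product on $\ttt=\C^{I_+}$. The goal of this section is the following description of the action of $K_-$.

\begin{prop}\label{geom} There exist $K_-$-invariant functions $t_i\in\C[\hX]$, $i\in I_+$, equivariant maps $u_k\in\C[\hX]\otimes\kk_-$, $k\in I_-$, a basis $(\nu_i)$ of $\ttt$, and an open $K_-\times T$-stable set $\hX'\subset\hX$ with the following properties.

i) $\nu_at_i=\delta_{ai}t_i$. Also, $\nu_iu_k$ equals $\frac12u_k$ if $i\sim k$, and $0$ otherwise.

ii) $\nu_a\cdot\nu_i=\delta_{ai}-\frac14\#\{k:\ k\sim a,\ k\sim i\}$.

iii) The map $f=(t_i)$ is a submersion of $\hX'$ onto the set of points of $\C^{I_+}$ with at most one zero coordinate. Its fibres over $(\C^\times)^{I_+}$ are connected, and the divisors $t_i=0$ are irreducible.

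iv) At each point of $\hX'$, the fields of $\kk_-$ span $\ker df$, and the $u_k$ form a basis of the stabilizer.
\end{prop}

\paragraph{5.1. The open orbit.}
Orient the edges of $\Gamma$ from $I_+$ to $I_-$. Call a representation $M$ of this quiver a \textit{configuration} if each $M(i)$ is a subspace of $\bigoplus_{j\sim i}M(j)$. Thus the points of $\cX$ are configurations. The dual configuration $M^\vee$ consists of the spaces $M(j)^*$ and the annihilators of the $M(i)$. Duality is exact. It acts on dimension vectors by $s_+$, where $s_\pm$ is the product of the simple reflections in $I_\pm$.

A \textit{symplectic} (resp. \textit{orthogonal}) structure on $M$ is an isomorphism $M\to M^\vee$ which is skew (resp. symmetric) on every $M(j)$. The spaces $\End M$ and $\Ext^1(M,M)$ are the kernel and the cokernel of the map
\begin{equation}\label{defo}
\bigoplus_j\End M(j)\longrightarrow\bigoplus_i\Hom\Big(M(i),\big(\bigoplus_{j\sim i}M(j)\big)/M(i)\Big).
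\end{equation}
A symplectic or orthogonal structure gives an involution of this complex. Its anti-invariant summand is the map from the Lie algebra of isometries to the tangent space of the product of isotropic Grassmannians.

We recall the Auslander-Reiten quiver of $\Gamma$ (see \cite{ASS}). The indecomposable representations are the $M^n_v$, $0\le n<h$, where $v\in I_-$ for even $n$ and $v\in I_+$ for odd $n$. Their dimension vectors are $s_-s_+s_-\cdots\alpha_v$, with $n$ factors. For $n<h-1$ they are configurations. There are almost split sequences
$$0\to M_v^{n-1}\to\bigoplus_{v'\sim v}M^n_{v'}\to M_v^{n+1}\to0 .$$
One has $\End M_v^n=\C$, and $\Hom(M_v^n,M_{v'}^{n+1})=\C$ for $v\sim v'$. There are no nonzero maps from $M_v^n$ to $M^{n'}_{v'}$ if $n'<n$, or if $n'=n$ and $v'\neq v$. Finally,
$$\Ext^1(M_v^n,M_{v'}^{n'})=\Hom(M_{v'}^{n'},M_v^{n-2})^*.$$

Both alternating products of $h$ factors $s_\pm$ are equal to $-1$. Comparing dimension vectors, we get $(M_v^n)^\vee\cong M_v^{h-2-n}$. The number $n_0=h/2-1$ is even. Put
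$$M_k=M_k^{n_0},\qquad M_i^\pm=M_i^{n_0\pm1},\qquad\beta_k=\udim M_k .$$
Then $M_k^\vee\cong M_k$ and $(M_i^-)^\vee\cong M_i^+$. The only nonzero groups $\Ext^1$ between these representations are $\Ext^1(M_i^+,M_i^-)=\C$.

\begin{lem} Each $M_k$ has a symplectic structure, and $2\sum_k\dim M_k(j)=N_j$ for all $j\in I_-$.
\end{lem}

\pf The $\beta_k$ are the images of the $\alpha_k$, $k\in I_-$, under one element of the Weyl group. So they form an orthogonal basis of the fixed space of $s_+$, and they are the only positive roots in this space. On the other hand, $s_+$ fixes the highest roots of the subdiagrams $D_4\subset D_6\subset\cdots\subset D_{2n}$, or $D_4\subset D_6\subset E_7\subset E_8$. Hence these highest roots are the $\beta_k$.

For $\beta_k=\sum d_v\alpha_v$ we have $(\xi,\beta_k)=\sum_id_i-\sum_jd_j$. This equals $(2q-1)-(2q-2)$ for the highest root of $D_{2q}$, $9-8$ for $E_7$, and $15-14$ for $E_8$. Thus $(\xi,\beta_k)=1$, and therefore $\xi+s_+\xi=\sum_k\beta_k$. Comparing the coefficients of $\alpha_j$ gives the second claim.

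Since $\End M_k=\C$, the representation $M_k$ is either symplectic or orthogonal. Put $\varepsilon=1$ in the first case and $\varepsilon=-1$ in the second. The map (\ref{defo}) is surjective, and its kernel consists of scalars. So its anti-invariant summand is bijective. Counting dimensions, we get
$$\sum_jd_j^2-\sum_id_i^2=1,\qquad\sum_jd_j(d_j+\varepsilon)=\sum_id_i(d_i+\varepsilon).$$
Hence $\varepsilon=(\xi,\beta_k)=1$.\qed

Equip $\C^2$ with the standard symmetric form. By the lemma, we may regard
$$M=\bigoplus_{k\in I_-}M_k\otimes\C^2$$
as a point of $\cX$. Since $\Ext^1(M,M)=0$, its orbit $\cX^\circ$ is open. Its stabilizer is $O_2^{I_-}$. Let $\bar u_k(M)$ be the standard generator of the $k$-th copy of $\mathfrak{so}_2$. It extends to an equivariant map $\bar u_k:\cX^\circ\to\kk_-$, defined up to sign. We fix a point $\hat m\in\hX$ over $M$.

\paragraph{5.2. The boundary divisors.}
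Fix $i$, and put $E_i=\bigoplus_{k\sim i}M_k$. Consider the almost split sequence
\begin{equation}\label{AR}
0\to M_i^-\stackrel{e}{\longrightarrow}E_i\longrightarrow M_i^+\to0 .
\end{equation}
The components of the second map are nonzero multiples of the duals of the components of $e$. After rescaling the summands of $E_i$, we may assume that the second map is $e^\vee$. Then each $M_i^-(j)$ is Lagrangian in $E_i(j)$. Choose Lagrangian complements to these subspaces.

We have $M=E_i\oplus E_i\oplus\bigoplus_{k\not\sim i}M_k\otimes\C^2$. Let $g(z)$ be the one-parameter subgroup of $K_-$ which acts in the first copy of $E_i$ by $z$ on the $M_i^-(j)$ and by $z^{-1}$ on the complements, and acts trivially on the other summands. Put
$$\nu_i=\tfrac12(\udim M_i^+-\udim M_i^-).$$
This vector is supported on $I_+$, and we regard it as an element of $\ttt$.

The subspace $E_i(a)$ has a basis which consists of a basis of $M_i^-(a)$ and of vectors $x+x'$, where $x$ lies in the sum of the $M_i^-(j)$ and $x'$ runs through a basis of $M_i^+(a)$. We have $g(z)(x+x')=z^{-1}(z^2x+x')$. It follows that
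\begin{equation}\label{curve}
g(z)\hat m=z^{-2\nu_i}\,\hat m_i(z^2),
\end{equation}
where $\hat m_i(t)$ is a polynomial curve in $\hX$. Its image in $\cX$ is obtained from $M$ by multiplying the class of the extension (\ref{AR}) by $t$. At $t=0$ we get
$$M^{(i)}=M_i^-\oplus M_i^+\oplus E_i\oplus\bigoplus_{k\not\sim i}M_k\otimes\C^2 .$$
The space $\Ext^1(M^{(i)},M^{(i)})$ is one-dimensional, and the tangent vector of the curve represents a nonzero class in it. Hence the orbit of $M^{(i)}$ has codimension one in $\cX$, and the curve is transversal to it. Let $D_i$ be the closure of this orbit. The divisors $D_i$ are distinct, because the $M^{(i)}$ are pairwise nonisomorphic.

\paragraph{5.3. Proof of Proposition \ref{geom}.}
Let $t_i\in\C[\hX]$ be a multihomogeneous equation of $D_i$. It is invariant, since $K_-$ is semisimple. The function $t_a(\hat m_i(t))$ vanishes at $t=0$ to order $\delta_{ai}$. By (\ref{curve}), this means that $\nu_it_a=\delta_{ai}t_a$. So the $\nu_i$ form a basis of $\ttt$, and the multidegrees of the $t_i$ form the dual basis.

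There is no other $K_-$-stable prime divisor in $\cX$. Indeed, a nonzero power of its equation would have the same multidegree as a Laurent monomial in the $t_i$. Their ratio would be a nonconstant invariant rational function on $\cX$, which is impossible. Let $\hX^\circ$ be the preimage of $\cX^\circ$, and let $\hX'$ be its union with the preimages of the orbits of the $M^{(i)}$. Then $\hX'$ is open, and its complement has codimension at least two. In particular it is simply connected.

To prove ii), note that $\udim M_i^+=\nu_i+\frac12\sum_{k\sim i}\beta_k$ by (\ref{AR}). The vectors $\udim M_i^+$ are pairwise orthogonal roots. The $\beta_k$ are pairwise orthogonal roots which are orthogonal to all $\nu_i$. Since $(\nu_a,\nu_i)=2\,\nu_a\cdot\nu_i$, we obtain
$$2\delta_{ai}=2\,\nu_a\cdot\nu_i+\tfrac12\#\{k:\ k\sim a,\ k\sim i\}.$$

Next, consider on $\hX^\circ$ the maps
\begin{equation}\label{uk}
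u_k=\bar u_k\prod_{i\sim k}t_i^{1/2},
\end{equation}
so far defined up to sign. If $k\not\sim i$, then $u_k$ is constant along the curve $\hat m_i(t)$. If $k\sim i$, then up to a nonzero constant
$$u_k(\hat m_i(z^2))=z\,\mathrm{Ad}_{g(z)}\bar u_k(M)=
\begin{pmatrix}0&z\,g(z)\,\mathrm{pr}_k\\-z\,\mathrm{pr}_k\,g(z)^{-1}&0\end{pmatrix}$$
on $E_i\oplus E_i$, where $\mathrm{pr}_k$ is the projector of $E_i$ onto $M_k$. This is a polynomial in $z^2$. At $z=0$ its upper right entry is $e^\vee\mathrm{pr}_k\ne0$. Hence the limits of all the $u_k$ at $\hat m_i(0)$ exist and are linearly independent.

The map $K_-\times T\times\C\to\hX$ given by the curve is a submersion at $t=0$. By equivariance, $u_k$ is therefore single valued and holomorphic near every point of $\hX'$, and it does not vanish. As $\hX'$ is simply connected, we can choose a global branch of $u_k$. It is equivariant and satisfies i). It extends to $\hX$ by Hartogs' theorem, and it is algebraic because it is multihomogeneous.

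The map $f$ is a submersion on $\hX'$, by i) and because $t_i$ has a simple zero along $D_i$. Its image is as stated, by $T$-equivariance. The restriction $\hX^\circ\to(\C^\times)^{I_+}$ is a map of homogeneous spaces for $K_-\times T$, hence a fibre bundle. It is surjective on fundamental groups, as one sees from small loops around the $D_i$. So its fibres are connected, and iii) is proved.

On $\hX^\circ$, the fields of $\kk_-\oplus\ttt$ span the tangent space, and $df$ is injective on $\ttt$. This gives the first claim of iv), and the second follows from the description of the stabilizer of $M$. At $\hat m_i(0)$, these fields span $\ker dt_i$. So $\ker df$ is spanned by $\kk_-$ and $\nu_i$. But by (\ref{curve}), $g(z)$ acts on $\hat m_i(0)$ as $z^{-2\nu_i}$, so $\kk_-$ alone suffices. The stabilizer then has dimension $|I_-|$. It contains the $u_k$ by continuity, and they are linearly independent. This proves iv).\qed

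\paragraph{Example.} For $D_4$, a point of $\hX$ is a triple of nonzero null vectors $v_1,v_2,v_3$ in $\C^5$, and $\kk_-=\mathfrak{so}_5$. Here
$$t_1=(v_2,v_3),\quad t_2=(v_1,v_3),\quad t_3=(v_1,v_2),\quad u=*(v_1\wedge v_2\wedge v_3),$$
and $(u,u)$ is proportional to $t_1t_2t_3$. The elements $t_i$ and $b_u$ correspond to elements of $\cV$ of conformal weights $4$ and $7$.

\section{Proof of the main theorem}
\paragraph{6.1. The homomorphism.}
We choose the splittings of Section 4.3 as follows. Take $L=M(i)$. Take $L'=\bigoplus_kL'_{ik}\otimes\C^2$, where $L'_{ik}$ is a Lagrangian complement to $M_k(i)$. Then the elements $\bar u_k(M)$ preserve both subspaces and have trace zero on $L$. Let $Y_0=\prod_iY_i$. We may assume that $\hat m$ is the point of $Y_0$ where all $y$ are $0$ and all $w$ are $1$.

By Proposition \ref{orth}, we have $\C[\hX]\subset\widetilde\cU\subset\cD[Y_0]$. The complement of $Y_0$ in $\hX$ is the union of the irreducible divisors $w_a=0$. None of them is $K_-$-stable, since $W_a$ contains no $K_-$-stable Lagrangian subspace. So $Y_0$ meets every divisor $t_i=0$.

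Now apply Section 3.2 to
$$Y=Y_0\cap\hX',\qquad\kk=\kk_-,\qquad\lll=\ttt,\qquad B=\C^{I_+},\qquad\Theta_\nu=\sum_a\nu^{(a)}\Theta_a ,$$
where $\nu^{(a)}$ are the coordinates of $\nu\in\ttt$. Condition (a) is clear. Condition (b) follows from Proposition \ref{geom} iii), iv), since $Y_0$ is Zariski open and $T$-stable. The level of $\Theta$ is $-\nu\cdot\nu'$, so (c) is Proposition \ref{geom} ii). Condition (d) holds because $\lambda_k(\nu_i)=\frac12$ for $i\sim k$, while $t_i\partial/\partial t_i$ has only integer eigenvalues on holomorphic forms on the torus.

Put $r=|I_-|$. A relative cocycle defines a section of $\cH$, so Proposition \ref{red} gives a homomorphism
$$\tilde\iota:\widetilde\cV\to\cD[B]\otimes\Lambda^r\subset\cF,\qquad\cF=\cD[B^\circ]\otimes\Lambda^r .$$
The elements $t_i$ and $b_{u_k}$ have coefficients in $\C[\hX]$, so they are relative cocycles in $C(\kk_-,\widetilde\cU)$. Hence
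\begin{equation}\label{gens}
t_i,\ b_k\in\tilde\iota(\widetilde\cV)\qquad\text{for all } i\in I_+,\ k\in I_- .
\end{equation}

Let us bosonize $\cF$. Let $\aaa$ be the space with an orthogonal basis $\chi_i,\tau_i,\phi_k$, of squared lengths $1,-1,1$. By Section 4.2, $\cF=\bigoplus_{\mu\in\Xi}\pi_\mu$, where $\Xi\subset\aaa$ is the lattice spanned by the $\chi_i+\tau_i$ and the $\phi_k$. We have
$$t_i=e^{\chi_i+\tau_i},\qquad b_k=e^{\phi_k},\qquad\tilde\iota(\Theta_{\nu_i})=-\tau_i+\frac12\sum_{k\sim i}\phi_k .$$
The last vectors span a nondegenerate subspace $\aaa_-$, which we identify with the span of the $\sigma_a$. Define
$$\gamma_i=\chi_i,\qquad\gamma_k=\phi_k-\frac12\sum_{i\sim k}(\chi_i+\tau_i).$$
These vectors are orthogonal to $\aaa_-$. They have squared length $1$, and $(\gamma_v,\gamma_{v'})$ equals $-\frac12$ for adjacent vertices and $0$ for other distinct vertices. So we may identify $\aaa_-^\perp$ with $\hh$ in such a way that $\gamma_v=-\alpha_v/\sqrt2$, as in Section 2.

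The basis $\chi_i+\tau_i,\phi_k$ of $\Xi$ is dual to the $\gamma_v$. Hence $\Xi$ projects isomorphically onto $\sqrt2P\subset\hh$. Its projection to $\aaa_-$ lies in $\bigoplus_a\Z\sigma_a$, because $t_i$ and $u_k$ have integral multidegrees. Thus $\Xi$ is the graph of a homomorphism $\sqrt2P\to\Z^{I_+}$. With the corresponding grading we have
$$\cF\cong\widetilde{V_{\sqrt2P}},$$
since a lattice vertex algebra is determined by its lattice.

By Section 4.2, $\tilde\iota$ comes from a graded homomorphism $\iota:\cV\to V_{\sqrt2P}$. It is injective, because $\cV$ is simple.

\paragraph{6.2. The screening operators.}

\begin{lem}\label{scr} The image of $\iota$ is contained in $\cA$.
\end{lem}

\pf We must show that $\mathrm{Res}_z\,e^{\gamma_v}(z)$ kills the image of $\tilde\iota$ for each $v$. For $v\in I_+$ this holds because the image lies in $\cD[B]\otimes\Lambda^r$.

Let $k\in I_-$. We work in the stalk at $\hat m$, with branches of the $t_i^{1/2}$ such that (\ref{uk}) holds at this point with $\bar u_k=\bar u_k(M)$. Put
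$$\bar b_k=b_k\prod_{i\sim k}t_i^{-1/2}=e^{\gamma_k},\qquad\bar c_l=c_l\prod_{i\sim l}t_i^{1/2},\qquad X=\bar u_k(M)\in\kk_- .$$
We have to show that $\bar b_{k(0)}$ kills the classes of relative cocycles in $\cH_{\hat m}$.

By our choice of splittings and Proposition \ref{orth} ii), $J_X$ is a standard linear current. So $[Q,b_{X(0)}]$ generates an action of a circle on the stalk $\cC_{\hat m}$. The action is trivial on cohomology, and by averaging $\cH_{\hat m}$ is the cohomology of the invariant subcomplex. On this subcomplex $b_{X(0)}$ anticommutes with $Q$. It therefore induces an odd derivation $d$ of $\cH_{\hat m}$, which kills the classes of relative cocycles. We claim that $d=\bar b_{k(0)}$.

The algebra $\cH_{\hat m}$ is generated by the functions of $t$ and by the elements $b_l$, $\Theta_\nu$, $\bar c_l$. Both derivations kill the functions and the $b_l$, for reasons of weight and ghost number. The derivation $d$ kills $\Theta_\nu$, which is a relative cocycle. So does $\bar b_{k(0)}$, since $\bar b_k$ commutes with $\Theta_\nu$. Finally, $d\bar c_l$ is a function of $t$ which is killed by all $\Theta_{\nu(0)}$, so it is a constant. To find it, represent $\bar c_l$ by an invariant cocycle $\sum g_ac^a$ and evaluate at $\hat m$. We get
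$$d\bar c_l=\sum_ag_a(\hat m)X^a=(\bar b_{k(0)}\bar c_l)(\hat m)=\delta_{kl}.$$
This proves the claim.\qed

\begin{lem}\label{conf} The homomorphism $\iota$ takes the conformal vector $\omega$ of $\cV$ to $\omega_\Gamma$.
\end{lem}

\pf By Proposition \ref{orth} i), the element $\tilde\iota(\omega\otimes1)\in\cF$ has weight $2$, ghost number $0$, and degree $0$ with respect to $T$. Suppose that it has a nonzero component in $\pi_\mu$, where $\mu=\sum m_i(\chi_i+\tau_i)+\sum n_k\phi_k$. Then
$$\sum_k\frac{n_k(n_k+1)}2\le2,\qquad\sum_kn_k=0,\qquad m_i+\frac12\sum_{k\sim i}n_k=0\quad(i\in I_+).$$
The first two conditions give $|n_k|\le1$. The vertices in $I_+$ have valence at most two, and one of them is a leaf. So the last condition shows that all $n_k$ are even. Hence $\mu=0$.

Thus $x=\iota(\omega)$ is an element of degree two in $\pi_0\subset V_{\sqrt2P}$. Write
$$x=\frac12\sum_m\no{x_m\,q(x_m)}+\partial\lambda,$$
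with a symmetric operator $q$ on $\hh$ and $\lambda\in\hh$. By skew-symmetry, the equation $S_vx=0$ means $x_{(0)}e^{\gamma_v}=\partial(x_{(1)}e^{\gamma_v})$, that is,
$$q\gamma_v=\big(\tfrac12(q\gamma_v,\gamma_v)-(\lambda,\gamma_v)\big)\gamma_v .$$
So all $\gamma_v$ are eigenvectors of $q$. Since adjacent ones are not orthogonal, $q$ is a scalar, and then $\lambda=q\rho/\sqrt2$. Thus $x=q\,\omega_\Gamma$. As $x\ne0$ and $x_{(1)}x=2x$, we get $q=1$.\qed

\paragraph{6.3. Surjectivity.}
We now regard $\cV$ as a subalgebra of $\cA$, with the same conformal vector.

\begin{lem}\label{ess} Every nonzero $\Z^{I_+}$-graded $\cV$-submodule $N\subset V_{\sqrt2P}$ has nonzero intersection with $\cV$.
\end{lem}

\pf The subspace $\widetilde N\subset\cF$ is a $\widetilde\cV$-submodule. By (\ref{gens}), it is stable under all modes of $t_i$ and $b_k$. The nonnegative modes act, up to sign, as the partial derivatives with respect to the variables $\partial^mp_i$ and $\partial^mc_k$. Applying them to a nonzero element, we reach a nonzero element of $\widetilde N$ which is a differential polynomial in $t_i^{\pm1}$ and $b_k$. Multiplying by a monomial in the $t_i$, we get a nonzero differential polynomial in $t_i$ and $b_k$. By (\ref{gens}), it belongs to $\widetilde\cV$. So $\widetilde N\cap\widetilde\cV\ne0$, which means that $N\cap\cV\ne0$.\qed

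\noindent\textit{Proof of Theorem \ref{main}.} Recall Li's theorem \cite{Li}, which holds equally for superalgebras. It says that invariant bilinear forms on a vertex operator algebra $\cB$ correspond bijectively to the functionals on $\cB_0/L_1\cB_1$, the form being determined by $(\mathbf 1,\cdot)$.

The algebra $\cA$ has no nonzero elements of weight one in $\pi_0$, because $S_vx=-(x,\gamma_v)e^{\gamma_v}$ for $x\in\hh$. Since $L_1$ preserves the grading by $P$, the coefficient of the vacuum vanishes on $L_1\cA_1$. So $\cA$ has an invariant bilinear form with $(\mathbf 1,\mathbf 1)=1$, which pairs only opposite degrees in $P$.

By Lemma \ref{conf}, the restriction of this form to $\cV$ is invariant. It is nonzero, hence nondegenerate, as $\cV$ is simple. The weight spaces are finite dimensional, so
$$\cA=\cV\oplus\cV^\perp ,$$
where $\cV^\perp$ is a $\Z^{I_+}$-graded $\cV$-submodule. By Lemma \ref{ess}, $\cV^\perp=0$. Therefore $\iota:\cV\to\cA$ is an isomorphism.\qed

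\end{document}
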